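# Gaussian cocycles are coboundaries or ergodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Lemańczyk, Lesigne and Skrenty: over an ergodic Gaussian automorphism, every real Gaussian cocycle is either a coboundary or ergodic. This removes the mild mixing hypothesis of Danilenko and Lemańczyk. We also determine exactly which countable groups satisfy the analogous statement; all finitely generated groups do. The same method shows that a conservative nonsingular Gaussian action of a countable group, coming from an affine action without a fixed point, has stable type $\mathrm{III}_1$ if the group is $\mathbb Z$, if the affine action is proper, or if its linear part is mixing.

## 1. Introduction

Let $T$ be an ergodic Gaussian automorphism of $(X,\mu)$ and let $f$ belong to its first chaos. Lemańczyk, Lesigne and Skrenty [LLS] conjectured that either $f$ is a coboundary or
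$$T_f(x,s)=(Tx,\,s+f(x))$$
is ergodic on $X\times\mathbb R$.

We work in the more general setting of [AIM, MV]. Let $G$ be a countable group and $\pi$ an orthogonal representation of $G$ on a separable real Hilbert space $H$. Let $c:G\to H$ be a cocycle, so $c_{gh}=c_g+\pi_gc_h$. On the Gaussian space $(X,\mu)$ of $H$ put, for $t\ge0$,
$$\sigma^t_gx=\pi_gx+tc_g,\qquad \omega^t(g,x)=\langle x,c_{g^{-1}}\rangle-\tfrac t2\|c_g\|^2,$$
$$\beta^t_g(x,s)=\big(\sigma^t_gx,\ s+\omega^t(g,x)\big).$$

For $t=0$, $\sigma^0$ is the usual probability measure preserving (pmp) Gaussian action and $\beta^0$ is the *Gaussian skew product*. If $G=\mathbb Z$, then $\beta^0$ is generated by $T_f$, where $T=\sigma^0_1$ and $f=\langle\cdot,c_{-1}\rangle$. Every pair $(T,f)$ arises in this way.

For $t>0$, $\sigma^t$ is the *nonsingular Gaussian action*, and $\beta^t$ is its Maharam extension up to rescaling $s$.

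We use the following terminology.

- An action is *weakly mixing* if its product with every ergodic pmp action is ergodic.
- The representation $\pi$ is *weakly mixing* if it has no nonzero finite-dimensional invariant subspace. It is classical that this is equivalent both to ergodicity and to weak mixing of $\sigma^0$.
- The cocycle $c$ is *proper* if $\{g:\|c_g\|\le R\}$ is finite for every $R$.
- An action is *conservative* if, for every measurable set, almost every point of the set is returned to it by infinitely many group elements.
- A possibly nonergodic action has *type $\mathrm{III}_1$* if all bounded invariant functions of its Maharam extension are independent of $s$. It has *stable type $\mathrm{III}_1$* if its product with every pmp action has type $\mathrm{III}_1$.

### Previous results

In this summary, $\pi$ is weakly mixing whenever $\beta^0$ is discussed, and $c$ is not a coboundary.

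**Skew products.** The circle-valued version of the conjecture was proved in [LLS]. Danilenko and Lemańczyk [DL, Theorem 0.1] proved the conjecture for mildly mixing $T$, and reduced the general case to that of purely rigid spectral type. Over rigid systems, ergodic Gaussian cocycles were known to exist, but the conjecture remained open [DL, §1.6].

Independently, Marrakchi and Vaes [MV, Theorem 9.1] obtained an equivalent result for $\mathbb Z$. They proved ergodicity of $\beta^0$ when $\pi$ is mixing and $G$ has an element of infinite order, and when $G$ is nonamenable and $\pi$ has stable spectral gap. They also treated subrepresentations of multiples of the regular representation [MV, Theorem F]. Finally, they formulated the conjecture for countable groups and disproved it for infinite locally finite groups.

**Nonsingular actions.** Arano, Isono and Marrakchi [AIM, Theorem B] showed that there is $t_{\rm diss}\in[0,\infty]$ such that $\sigma^t$ is conservative for $t<t_{\rm diss}$ and dissipative for $t>t_{\rm diss}$. For mixing $\pi$ they proved weak mixing for all $t<t_{\rm diss}$ [AIM, Theorem C]. They expected type $\mathrm{III}_1$ in this whole range, but could not exclude type $\mathrm{III}_0$.

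Type $\mathrm{III}_1$ was known under further hypotheses, including:

- mixing $\pi$ and an evanescent affine action [AIM, Theorem D];
- mixing $\pi$ and nonproper $c$ [MV, Theorem A];
- $G=\mathbb Z$ and mildly mixing $\pi$ [DL, Theorem 0.4].

For general proper $c$ and $0<t<t_{\rm diss}$, [MV, Theorem B] gives type III, with $\mathrm{III}_0$ left open.

### New results

**Theorem A.** *Let $T$ be any ergodic Gaussian automorphism and let $f$ belong to its first chaos. Either $f=h\circ T-h$ for some $h$ in the first chaos, or $T_f$ is weakly mixing, and in particular ergodic.*

For mildly mixing $T$, [DL] obtains the stronger conclusion of *sharp* weak mixing. In Section 7 we recover that result and show that its conclusion is false for general ergodic $T$.

Call a strictly increasing sequence of subgroups $G_0<G_1<\cdots$ a *finite-index tower* of $G$ if $\bigcup_nG_n=G$ and $[G_{n+1}:G_n]<\infty$ for all $n$. A finitely generated group has no such tower.

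**Theorem B.** *Let $G$ be a countable group.*

1. *Let $\pi$ be weakly mixing and let $c$ not be a coboundary. Then $\beta^0$ is weakly mixing, unless $G$ has a finite-index tower with $c$ bounded on each of its terms.*
2. *If $G$ has a finite-index tower, there are a weakly mixing $\pi$ and a non-coboundary $c$ for which $\beta^0$ is not ergodic.*

*Thus the conjecture holds for $G$ if and only if $G$ has no finite-index tower. In particular, it holds for every finitely generated group.*

**Theorem C.** *Let $G$ be countable, let $c$ not be a coboundary, and let $t>0$ be such that $\sigma^t$ is conservative. Then $\sigma^t$ has stable type $\mathrm{III}_1$ in each of the following cases:*

1. *$c$ is proper;*
2. *$G=\mathbb Z$;*
3. *$\pi$ is mixing.*

Cases 1 and 2 assume nothing about $\pi$ and do not assert ergodicity. Case 3 and [AIM, Theorem C] show that, for mixing $\pi$, the action $\sigma^t$ is weakly mixing of stable type $\mathrm{III}_1$ for all $0<t<t_{\rm diss}$. This confirms the expectation of [AIM] for countable groups.

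### Method

Suppose $g$ returns a point to a given set with a small cocycle value, while $\|c_g\|$ is large. Perturb the point by Gaussian noise of size $1/\|c_g\|$. The cocycle value then acquires a standard normal fluctuation. Stein's maximal theorem, used as a Lebesgue density theorem, keeps both endpoints in the set with high probability. Hence returns occur with values in any prescribed interval.

The essential-value viewpoint is Schmidt's [Sc]. The perturbation is a small-angle form of the Gaussian rotation used in [AIM, MV]. Here the angle depends on the return, which is why a pointwise theorem is needed.

## 2. Preliminaries

Put $\ell(g)=\|c_g\|$ and $B(R)=\{g:\ell(g)\le R\}$. The formula $\alpha_g\xi=\pi_g\xi+c_g$ defines an isometric action on $H$. Hence
$$\ell(g^{-1})=\ell(g),\qquad \ell(gh)\le\ell(g)+\ell(h),\qquad \ell(g^{-1}h)=\|c_g-c_h\|.$$
The cocycle $c$ is a coboundary if and only if it is bounded, if and only if $\alpha$ has a fixed point [BHV, Proposition 2.2.9].

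We use a model of Gaussian space in which the algebraic identities hold everywhere. Let $D\subset H$ be a countable dense $\pi$-invariant additive subgroup containing $c(G)$. Let $X=\operatorname{Hom}(D,\mathbb R)$, a closed linear subspace of $\mathbb R^D$, and write $\langle x,\xi\rangle=x(\xi)$. Let $\mu$ be the centred Gaussian measure on $X$ whose covariance is the inner product of $H$. For $\xi\in H\setminus D$, the variable $\langle\cdot,\xi\rangle$ is defined as an $L^2$ limit.

The space $H$ embeds in $X$. The formula $\langle\pi_gx,\xi\rangle=\langle x,\pi_g^{-1}\xi\rangle$ extends $\pi$ to a linear $\mu$-preserving action on $X$. For $h\in H$, the translate $\mu_h$ of $\mu$ by $h$ satisfies the Cameron–Martin formula
$$\frac{d\mu_h}{d\mu}=e^{\langle\cdot,h\rangle-\|h\|^2/2},\qquad \Big\|\frac{d\mu_h}{d\mu}\Big\|_{L^2(\mu)}=e^{\|h\|^2/2}.\tag{2.1}$$

From $c_{(gh)^{-1}}=c_{h^{-1}}+\pi_h^{-1}c_{g^{-1}}$ and $\ell(gh)=\|c_h-c_{g^{-1}}\|$ we get
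$$\omega^t(gh,x)=\omega^t(g,\sigma^t_hx)+\omega^t(h,x).$$
By (2.1), $d(\mu\circ\sigma^t_g)/d\mu=e^{t\omega^t(g,\cdot)}$.

**Standing notation.** Fix $t\ge0$ and a nonsingular Borel action of $G$ on a standard probability space $(Y,\nu)$. Put $(Z,\zeta)=(X\times Y,\mu\otimes\nu)$. For $z=(x,y)$ write
$$gz=(\sigma^t_gx,gy),\qquad \omega(g,z)=\omega^t(g,x),\qquad g(z,s)=(gz,s+\omega(g,z)).$$
If $\nu$ is invariant, this action on $Z\times\mathbb R$ preserves $dm=d\zeta\,e^{-ts}ds$. We study the following property:

$(*)$ *Every bounded invariant function on $Z\times\mathbb R$ is a.e. independent of $s$.*

For $0<\varepsilon<1$ and bounded Borel $\varphi$ on $Z$, define at every point
$$Q_\varepsilon\varphi(x,y)=\int_X\varphi\big(\sqrt{1-\varepsilon^2}\,x+\varepsilon u,\ y\big)\,d\mu(u).$$
With $\sqrt{1-\varepsilon^2}=e^{-\tau}$, this is the Ornstein–Uhlenbeck semigroup acting in the variable $x$.

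Stein's maximal theorem [St, Chapter III, §3] applies to every strongly continuous semigroup $(P_\tau)$ of self-adjoint Markov operators on $L^2$. It states that $\|\sup_\tau|P_\tau\varphi|\|_2\le C\|\varphi\|_2$, and that $P_\tau\varphi\to\varphi$ a.e. as $\tau\to0$. We use only countably many times, so the choice of versions is immaterial. We obtain the following.

**Lemma 2.1.** *Let $E\subset Z$ be Borel, let $\mathcal E\subset(0,1)$ be countable, and let $\eta>0$. For a.e. $z\in E$ there is $\delta(z)>0$ such that $Q_\varepsilon1_{Z\setminus E}(z)\le\eta$ for all $\varepsilon\in\mathcal E$ with $\varepsilon<\delta(z)$.*

## 3. The key proposition

**Proposition 3.1.** *If $(*)$ fails, there are a Borel set $A\subset Z$ with $\zeta(A)>0$ and a number $M\ge1$ such that $W=A\times[0,1]$ satisfies*
$$gW\cap W=\emptyset\qquad\text{whenever }\ell(g)>M.\tag{3.1}$$

**Proof.** *Step 1: a forbidden interval.* Let $\Phi$ be a bounded real Borel invariant function that is not a.e. independent of $s$. Since $G$ is countable, we may assume that $\Phi$ is invariant everywhere. Convolution in $s$ preserves invariance, and convolutions with a smooth approximate identity converge to $\Phi$ a.e. So we may also assume that, for some $L>0$, every function $\Phi(z,\cdot)$ is $L$-Lipschitz.

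There are rationals $s_0,s_1$ and $a<b$ such that
$$E=\{z:\Phi(z,s_0)<a,\ \Phi(z,s_1)>b\}$$
has positive measure. If $z,gz\in E$, then $\Phi(gz,s_0+\omega(g,z))=\Phi(z,s_0)<a$, so
$$b-a<\Phi(gz,s_1)-\Phi(gz,s_0+\omega(g,z))\le L\,|s_1-s_0-\omega(g,z)|.$$
Let $I$ be the open interval with centre $s_1-s_0$ and radius $(b-a)/L$. Then, for all $z$ and $g$,
$$z\in E,\ gz\in E\quad\Longrightarrow\quad\omega(g,z)\notin I.\tag{3.2}$$

*Step 2: density points.* Let $N$ be a standard normal variable and put
$$p=\min_{|r|\le1+t}\mathbb P(N+r\in I)>0.$$
Choose $\eta>0$ with $\eta+e^{t^2/2}\sqrt\eta<p$. Apply Lemma 2.1 with $\mathcal E=\{1/\ell(g):\ell(g)>1\}$. It gives $M\ge1$ such that
$$A=\{z\in E:\ Q_{1/\ell(g)}1_{Z\setminus E}(z)\le\eta\ \text{ for all $g$ with }\ell(g)>M\}$$
has positive measure.

*Step 3: perturbing a return.* Suppose (3.1) fails. Then there are $g$ with $\ell(g)>M$ and $z=(x,y)\in A$ such that $gz\in A$ and $|\omega(g,z)|\le1$. Fix them and put
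$$\varepsilon=1/\ell(g),\qquad\rho=\sqrt{1-\varepsilon^2}.$$
Note that $(1-\rho)\ell(g)^2=1/(1+\rho)\le1$. Let $u$ be random with law $\mu$, and set $z'=(\rho x+\varepsilon u,\,y)$.

First, $z\in A$ gives
$$\mathbb P(z'\notin E)\le\eta.\tag{3.3}$$

Second,
$$\sigma^t_g(\rho x+\varepsilon u)=\rho\,\sigma^t_gx+\varepsilon(\pi_gu+h),\qquad h=\frac{t(1-\rho)}{\varepsilon}\,c_g.$$
Here $\|h\|=t(1-\rho)\ell(g)^2\le t$, and $\pi_gu+h$ has law $\mu_h$. By Cauchy–Schwarz, (2.1) and $gz\in A$,
$$\mathbb P(gz'\notin E)\le e^{t^2/2}\big(Q_\varepsilon1_{Z\setminus E}(gz)\big)^{1/2}\le e^{t^2/2}\sqrt\eta.\tag{3.4}$$

Third,
$$\omega(g,z')=\rho\,\omega(g,z)-\tfrac t2(1-\rho)\ell(g)^2+\varepsilon\langle u,c_{g^{-1}}\rangle.$$
This is a normal variable of variance $1$ whose mean has absolute value at most $1+t$. Hence
$$\mathbb P(\omega(g,z')\in I)\ge p.\tag{3.5}$$

By (3.3)–(3.5) and the choice of $\eta$, with positive probability we have $z'\in E$, $gz'\in E$ and $\omega(g,z')\in I$. This contradicts (3.2). ∎

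## 4. Packing, and the proof of Theorem A

Call $\Lambda\subset G$ *$M$-separated* if $\|c_g-c_h\|>M$ for all distinct $g,h\in\Lambda$.

**Lemma 4.1.** *Suppose that $\nu$ is invariant and $(*)$ fails, and let $M$ be given by Proposition 3.1. Then for every $R\ge0$ the $M$-separated subsets of $B(R)$ have bounded cardinality. Consequently,*
$$B(R)\subset F\,B(M)\quad\text{for some finite set }F=F(R).\tag{4.1}$$
*If $t=0$, there is a constant $C$, independent of $R$, such that*
$$\#\Lambda\le C(1+R)\quad\text{for every $M$-separated }\Lambda\subset B(R).\tag{4.2}$$

**Proof.** Let $\Lambda\subset B(R)$ be $M$-separated. By (3.1), the sets $gW$, $g\in\Lambda$, are pairwise disjoint.

Put $K=(2/\zeta(A))^{1/2}$ and $J=1+KR+tR^2/2$. For $g\in B(R)$, Chebyshev's inequality gives $|\langle x,c_{g^{-1}}\rangle|\le KR$ outside a set of measure at most $\zeta(A)/2$. So $g$ maps at least half of $W$, as measured by $m$, into $Z\times[-J,J]$. Since $m$ is invariant,
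$$\tfrac12\,m(W)\,\#\Lambda\le\int_{-J}^Je^{-ts}\,ds.$$
This proves both cardinality bounds. For (4.1), take $F$ to be a maximal $M$-separated subset of $B(R)$. ∎

The next lemma is a coarse version of Weil's argument that a locally compact monothetic group is compact or discrete.

**Lemma 4.2.** *If $G=\mathbb Z$ and (4.1) holds for every $R$, then $c$ is bounded or proper.*

**Proof.** Suppose some $B(r)$ is infinite. Being symmetric, it contains arbitrarily large positive integers. Put $R=r+M$ and choose a finite $F$ with $B(R)\subset F+B(M)$. Choose $n\in B(r)$ and $L\in\mathbb N$ with $F+n\subset\{1,\dots,L\}$.

Let $k\in B(R)$, and write $k=j+b$ with $j\in F$ and $b\in B(M)$. Then
$$k-(j+n)=b-n\in B(R).$$
So every element of $B(R)$ has another element of $B(R)$ below it, at distance between $1$ and $L$. Starting from $0$ and using symmetry, we find that every integer is within $L$ of $B(R)$. Hence $\ell\le R+L\,\ell(1)$ on $\mathbb Z$. ∎

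**Proof of Theorem A.** Take $G=\mathbb Z$ and $t=0$. If $c_n=\pi_n\xi-\xi$ for some $\xi\in H$, then $f=h\circ T-h$ with $h=\langle\cdot,\xi\rangle$. So assume that $c$ is unbounded.

Let $S$ be an ergodic pmp transformation of $(Y,\nu)$. Since $T$ is weakly mixing, $T\times S$ is ergodic. Atkinson's theorem [At] says that the skew product of an ergodic pmp transformation by an integrable real function of mean zero is conservative. Thus $T_f\times S$ is conservative.

Suppose $(*)$ fails. By Lemmas 4.1 and 4.2, $c$ is proper. Then (3.1) says that $W$ meets only finitely many of its iterates, which contradicts conservativity.

So every bounded invariant function of $T_f\times S$ is an invariant function of $T\times S$, and is therefore constant. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** *Suppose that $\pi$ is weakly mixing and (4.2) holds. Then, for every $r\ge M$, the cocycle $c$ is bounded on the subgroup $\Gamma_r$ generated by $B(r)$.*

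**Proof.** Suppose $c$ is unbounded on $\Gamma_r$. Put $\Sigma=B(r)$, a symmetric set containing the identity $e$. The word length $|\cdot|_\Sigma$ is then unbounded on $\Gamma_r$. Since (4.2) implies (4.1), there is a finite $F\subset G$ with $\Sigma^5\subset F\Sigma$.

*Step 1: a stationary separated path.* Call a word in the alphabet $F$ *good* if no nonempty block of consecutive letters has its product in $\Sigma$. We claim that there are good words of every length $n$.

Along a geodesic for the word metric, choose $g_0=e,g_1,\dots,g_n$ with $|g_j^{-1}g_k|_\Sigma=4|k-j|$. We construct $h_0=e$ and $h_k=w_1\cdots w_k$, with $w_i\in F$, such that $h_k^{-1}g_k\in\Sigma$. Given $h_k$, we have $h_k^{-1}g_{k+1}\in\Sigma^5\subset F\Sigma$, which provides $w_{k+1}$. If $h_j^{-1}h_k\in\Sigma$ for some $j<k$, then $g_j^{-1}g_k\in\Sigma^3$, which is impossible. So $w_1\cdots w_n$ is good.

The set $\Omega\subset F^{\mathbb N}$ of infinite good words is therefore nonempty. It is compact and is mapped into itself by the shift $\theta$. Let $P$ be a $\theta$-invariant probability measure on $\Omega$, and put $h_n(w)=w_1\cdots w_n$. For every $w\in\Omega$, the elements $h_n(w)$ are distinct and form an $M$-separated set.

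*Step 2: the drift.* Define an isometry $U$ of $L^2(\Omega,P;H)$ by $(U\psi)(w)=\pi_{w_1}\psi(\theta w)$. With $\psi_0(w)=c_{w_1}$, we have
$$c_{h_n(w)}=\sum_{k=0}^{n-1}(U^k\psi_0)(w).$$
By the mean ergodic theorem, $c_{h_n}/n$ converges in $L^2$ to some $v$. Hence
$$n^{-2}\sum_{k=1}^n\|c_{h_k(w)}-kv(w)\|\longrightarrow0$$
in $L^1(P)$, and so a.e. along a subsequence.

Fix a point $w$ where this subsequence converges, and write $h_k=h_k(w)$ and $v=v(w)\in H$. For every $\delta>0$ there are arbitrarily large $n$ such that
$$K_n=\{k\in\mathbb Z\cap[n/2,n]:\ \|c_{h_k}-kv\|\le\delta n\}$$
has at least $n/4$ elements.

*Step 3: the drift is nonzero.* If $v=0$, then $\{h_k:k\in K_n\}$ is an $M$-separated subset of $B(\delta n)$. By (4.2), $n/4\le C(1+\delta n)$. This is false for $\delta<1/(4C)$ and large $n$. So $v\ne0$.

*Step 4: the drift has a finite orbit.* Let $q\ge2$, and let $a_1,\dots,a_q\in G$ be such that the vectors $v_i=\pi_{a_i}v$ are distinct. Put
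$$d=\min_{i\ne j}\|v_i-v_j\|,\qquad b=\max_i\ell(a_i),\qquad\delta=\min(1,d/8).$$
For $k\in K_n$ we have $\|c_{a_ih_k}-kv_i\|\le\delta n+b$. For $i\ne j$ and $k,k'\in K_n$,
$$\|kv_i-k'v_j\|^2=(k-k')^2\|v\|^2+kk'\|v_i-v_j\|^2\ge(nd/2)^2.$$
Thus $\|c_{a_ih_k}-c_{a_jh_{k'}}\|\ge nd/4-2b$, which exceeds $M$ for large $n$. For $i=j$ and $k\ne k'$, this distance equals $\ell(h_k^{-1}h_{k'})>M$.

The elements $a_ih_k$ therefore form an $M$-separated subset of $B(n\|v\|+n+b)$ with at least $qn/4$ elements. Applying (4.2) and letting $n\to\infty$ gives $q\le4C(\|v\|+1)$.

So the nonzero vector $v$ has a finite orbit, contradicting weak mixing of $\pi$. ∎

**Proof of Theorem B(1).** Suppose that the product of $\beta^0$ with some ergodic pmp action on $Y$ is not ergodic. The action on $Z=X\times Y$ is ergodic, so $(*)$ fails.

By Lemmas 4.1 and 5.1, for each $r\ge M$ there is $R$ with $\Gamma_r\subset B(R)$. By (4.1), $\Gamma_r\subset F\,\Gamma_M$ for a finite set $F$, so $[\Gamma_r:\Gamma_M]<\infty$. The groups $\Gamma_r$ increase to $G$, and none equals $G$ because $c$ is unbounded. A suitable sequence of them is the required tower. ∎

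**Proof of Theorem B(2).** This extends the counterexample of [MV] for locally finite groups. Let $(G_n)_{n\ge0}$ be a finite-index tower, and let $\pi$ be the permutation representation on
$$H=\bigoplus_{n\ge0}\ell^2_{\mathbb R}(G/G_n).$$
The diagonal entries of an invariant finite-rank projection are summable and constant on each infinite set $G/G_n$. They therefore vanish, so $\pi$ is weakly mixing.

Put $a_n=2^n[G_{n+1}:G_0]$ and
$$c_g=\sum_{n\ge0}a_n(\delta_{gG_n}-\delta_{G_n}).$$
The sum is finite for each $g$. It defines a cocycle, and $c_g$ depends only on $gG_0$. For $g\in G_{n+1}\setminus G_n$ we have $\ell(g)\ge a_n$. Hence $c$ is unbounded, and
$$\sum_{gG_0\ne G_0}\mu\{x:|\langle x,c_g\rangle|\le1\}\le\sum_{n\ge0}\frac{[G_{n+1}:G_0]}{a_n}<\infty.$$

By Borel–Cantelli, for a.e. $x$ the point $0$ is isolated in $\{\omega^0(g,x):g\in G\}$. The function
$$(x,s)\longmapsto\inf_{g\in G}|s+\omega^0(g,x)|$$
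is $\beta^0$-invariant. For a.e. $x$ it equals $|s|$ for all small $s$, so it is not a.e. constant. ∎

## 6. Proof of Theorem C

Let $\nu$ be invariant, and suppose that $(*)$ fails. Take $A$, $W$ and $M$ from Proposition 3.1.

*Step 1: $c$ is proper.* In case 1 this is the hypothesis. In case 2 it follows from Lemmas 4.1 and 4.2.

In case 3, suppose some $B(r)$ contains distinct elements $g_1,g_2,\dots$. Choose $h$ with $\ell(h)>M+2r$. By mixing, $\pi_{g_n}c_h\to0$ weakly. After passing to a subsequence, $\|\pi_{g_n}c_h-\pi_{g_k}c_h\|\ge\ell(h)$ for $n\ne k$. Then
$$\|c_{g_nh}-c_{g_kh}\|\ge\ell(h)-2r>M.$$
So $B(r+\ell(h))$ contains an infinite $M$-separated set, contrary to Lemma 4.1.

*Step 2: contradiction with conservativity.* This step is Maharam's recurrence theorem; we include a proof. By (3.1), $\sum_g1_{gW}\le\#B(M)<\infty$. Put
$$n(x)=\#\{g:\omega^t(g,x)\ge0\}.$$
Since $m$ is invariant and $m(Z\times[0,\infty))=1/t$,
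$$\int_0^1e^{-ts}ds\int_An(x)\,d\zeta(x,y)\le\sum_gm\big(gW\cap(Z\times[0,\infty))\big)\le\frac{\#B(M)}t.$$
Hence $X_k=\{x:n(x)\le k\}$ has positive measure for some $k$.

By conservativity of $\sigma^t$, there are $x\in X$ and distinct $g_0,\dots,g_k\in G$ with $\sigma^t_{g_i}x\in X_k$ for all $i$. Number them so that $\omega^t(g_0,x)$ is smallest. Then
$$\omega^t(g_ig_0^{-1},\sigma^t_{g_0}x)=\omega^t(g_i,x)-\omega^t(g_0,x)\ge0\qquad(0\le i\le k).$$
Thus $n(\sigma^t_{g_0}x)\ge k+1$, a contradiction.

So $(*)$ holds for every pmp action on $Y$, which is stable type $\mathrm{III}_1$. ∎

## 7. Sharp weak mixing

Let $G=\mathbb Z$ and $t=0$. Following [DL], an ergodic conservative transformation is *sharply weak mixing* if its product with every ergodic conservative nonsingular transformation is totally dissipative or ergodic. Call $\xi\in H$ *recurrent* if $\liminf_{|n|\to\infty}\|\alpha_n\xi-\xi\|=0$.

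**Proposition 7.1.** *Suppose that $\alpha$ has no recurrent point. If $S$ is nonsingular and $T_f\times S$ is conservative, then every bounded invariant function of $T_f\times S$ is independent of $s$.*

**Proof.** Otherwise take $W$ and $M$ from Proposition 3.1. For $w$ in the saturation of $W$, let
$$C(w)=\{c_{-n}:n\cdot w\in W\}.$$
This set is nonempty, has diameter at most $M$, and satisfies $C(k\cdot w)=\alpha_kC(w)$. Its circumcentre $v(w)$ is measurable in $w$, being a limit of approximate minimisers of the radius chosen from a countable dense set. Also $v(k\cdot w)=\alpha_kv(w)$.

Apply conservativity to the preimages under $v$ of a countable base of $H$. It follows that $v(w)$ is recurrent for a.e. $w$, a contradiction. ∎

This recovers [DL, Theorem 0.1]. Let $T$ be mildly mixing and $f$ not a coboundary. If $\alpha_{n_k}\xi\to\xi$ with $|n_k|\to\infty$, then the nonzero vector $\eta=\alpha_1\xi-\xi$ satisfies $\pi_{n_k}\eta\to\eta$, contrary to mild mixing. So there is no recurrent point.

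Now let $S$ be ergodic and conservative. Then $T\times S$ is ergodic by [SW]. The dissipative part of $T_f\times S$ is invariant under $T_f\times\mathrm{id}$ and $\mathrm{id}\times S$, so it is null or conull by Theorem A. If it is null, Proposition 7.1 shows that $T_f\times S$ is ergodic.

The next example shows that sharp weak mixing cannot be asserted in Theorem A.

**Proposition 7.2.** *There are an ergodic Gaussian automorphism $T$ and a Gaussian non-coboundary $f$ such that $T_f$ is not sharply weak mixing.*

**Proof.** Let $q_k=2^{k^2}$ for $k\ge0$. For $j\ge1$, let $\kappa_j$ be the law on $\mathbb R/\mathbb Z$ of $\sum_{i\ge j}\epsilon_i/q_i$, where the $\epsilon_i\in\{0,1\}$ are independent fair bits. The measure $\kappa=\sum_j\kappa_j$ is infinite and has no atoms.

Let $\chi$ be the standard character of $\mathbb R/\mathbb Z$. Regard $H=L^2(\kappa;\mathbb C)$ as a real Hilbert space. Let $\pi_n$ be multiplication by $\chi^n$, and put $c_n=\chi^n-1$. For $\kappa_j$-a.e. $\vartheta$, the distance from $q_k\vartheta$ to $\mathbb Z$ is at most $2q_k/q_{\max(j,k+1)}$. Hence
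$$\ell(q_k)\le\sum_{j\ge1}\frac{14\,q_k}{q_{\max(j,k+1)}}\le14(k+2)\,2^{-2k-1}.$$
The case $k=0$ shows that $c$ takes values in $H$, and the bound gives $\sum_k\ell(q_k)<\infty$. The representation is weakly mixing because $\kappa$ has no atoms. The cocycle is not a coboundary because $1\notin L^2(\kappa)$.

For $y\in\{0,1\}^{\mathbb N}$, the limit $\xi(y)=\lim_nc_{y_1q_1+\dots+y_nq_n}$ exists in $H$. Changing $y_k$ from $0$ to $1$ replaces $\xi(y)$ by $\alpha_{q_k}\xi(y)$. Let $\nu_0$ be the law of $\xi(y)$ for fair independent bits, and put
$$\nu=\tfrac13\sum_{n\in\mathbb Z}2^{-|n|}(\alpha_n)_*\nu_0.$$

Then $S=\alpha_1$ is nonsingular on $(H,\nu)$, and it is ergodic by Kolmogorov's zero–one law. If $\nu_0(E)>0$, approximating $\xi^{-1}(E)$ by a set depending on finitely many coordinates gives $\nu_0(E\cap S^{-q_k}E)>0$ for all large $k$. So $S$ is conservative.

Let $u(x,\xi)=\langle x,\xi\rangle$, defined $\mu\otimes\nu$-a.e. by expansion in an orthonormal basis. Then
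$$u(Tx,S\xi)-u(x,\xi)=\langle Tx,c_1\rangle=-f(x).$$
The change of variable $s\mapsto s+u(x,\xi)$ therefore conjugates $T_f\times S$ to $T\times S\times\mathrm{id}_{\mathbb R}$. This transformation is conservative, since $T$ is pmp and $S$ is conservative [Aa, Proposition 1.1.6]. It is not ergodic. ∎

## References

[Aa] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, Math. Surveys Monogr. 50, AMS, 1997.

[AIM] Y. Arano, Y. Isono and A. Marrakchi, *Ergodic theory of affine isometric actions on Hilbert spaces*, Geom. Funct. Anal. 31 (2021); arXiv:1911.04272.

[At] G. Atkinson, *Recurrence of co-cycles and random walks*, J. London Math. Soc. (2) 13 (1976), 486–488.

[BHV] B. Bekka, P. de la Harpe and A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.

[DL] A. I. Danilenko and M. Lemańczyk, *Ergodic cocycles of IDPFT systems and non-singular Gaussian actions*, Ergodic Theory Dynam. Systems, doi:10.1017/etds.2020.145; arXiv:2006.08567.

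[LLS] M. Lemańczyk, E. Lesigne and D. Skrenty, *Multiplicative Gaussian cocycles*, Aequationes Math. 61 (2001), 162–178.

[MV] A. Marrakchi and S. Vaes, *Nonsingular Gaussian actions: beyond the mixing case*, Adv. Math. 397 (2022); arXiv:2006.07238.

[Sc] K. Schmidt, *Cocycles on Ergodic Transformation Groups*, Macmillan Lectures in Mathematics 1, 1977.

[SW] K. Schmidt and P. Walters, *Mildly mixing actions of locally compact groups*, Proc. London Math. Soc. (3) 45 (1982), 506–518.

[St] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Ann. of Math. Studies 63, Princeton University Press, 1970.
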